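\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{ques}{Question}

\begin{document}

\title[The finiteness conjecture for four isotropy summands]
{The finiteness conjecture for homogeneous Einstein metrics with four isotropy summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ohm, Wang and Ziller conjectured that the Einstein equations of a compact homogeneous
space with pairwise inequivalent isotropy summands have finitely many real solutions.
We prove this for every space with at most four summands, with no genericity assumption.
Even the complex solutions are finite in number, and there are at most $63$ of them.

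\vspace{2mm}\noindent Key words and phrases: homogeneous space, Einstein metric,
finiteness conjecture, scalar curvature, algebraic curve.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a compact Lie group and $H$ a closed subgroup. Suppose that the isotropy
representation of $G/H$ is a sum $\mathfrak p=\mathfrak p_1\oplus\dots\oplus\mathfrak p_\ell$
of pairwise inequivalent irreducible modules, of dimensions $d_1,\dots,d_\ell$.
If $Q$ is an $\Ad(G)$-invariant inner product on $\mathfrak g$, then every invariant metric
has the form
\begin{equation}\label{metric}
\mathbf g=x_1Q|_{\mathfrak p_1}+\dots+x_\ell Q|_{\mathfrak p_\ell}.
\end{equation}
Its scalar curvature $S$ is a Laurent polynomial in the variables $u_i=1/x_i$, and the
condition $\operatorname{Ric}_{\mathbf g}=\mathbf g$ becomes the system
\begin{equation}\label{system}
E_i:\qquad u_i\,\frac{\partial S}{\partial u_i}=d_i,\qquad i=1,\dots,\ell .
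\end{equation}
The \emph{finiteness conjecture} of B\"ohm, Wang and Ziller \cite{BWZ}, in the form recorded
in \cite{BF}, says that (\ref{system}) has only finitely many real solutions.

For $\ell=2$ the system reduces to a cubic equation. The conjecture has been verified for
particular classes, for example generalized Wallach spaces (\cite{LNF}, \cite{BF}) and flag
manifolds with four summands (see \cite{AC} and the survey \cite{Ar}). Graev \cite{Gr} applied
Bernstein's theorem \cite{Be} to the Newton polytope of $S$ in order to count complex solutions.
Bettiol and Friedman \cite{BF} bounded the number of \emph{isolated} complex solutions by a
central Delannoy number. They also proved finiteness whenever the principal $A$-determinant of
$S$ is nonzero. This is a genericity condition on the structure constants, and a given space
need not satisfy it. We know of no published result covering all spaces with $\ell=4$.

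The aim of this paper is to prove the conjecture for $\ell\le4$. The main result is
Theorem~\ref{main}: for $\ell\le 4$ the system (\ref{system}) has finitely many complex solutions.
The only property of $G/H$ that we use is the inequality (\ref{adm}) below.
Geometric consequences are collected in Theorem~\ref{geom}.

We assume that there is a curve of solutions and study it at infinity. This strategy is
known from the $n$-body problem (\cite{HM}, \cite{AK}), and our ``dominant terms'' are the
facial systems of \cite{Be} and \cite{Gr}. For $\ell\le3$ a short local argument is enough.
For $\ell=4$ the local analysis leaves three kinds of points at infinity, but it shows that
$x_1x_2x_3x_4$ has no poles and is therefore constant. The sign of this constant, together with
a few other functions without poles, then rules out every combination of such points.
The case $\ell\ge5$ is not settled here.

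\section{The Einstein equations}\label{eqs}

In this section $\mathfrak p=\mathfrak p_1\oplus\dots\oplus\mathfrak p_\ell$ is any $Q$-orthogonal
$\Ad(H)$-invariant decomposition of the $Q$-orthogonal complement of $\mathfrak h$.
Choose $Q$-orthonormal bases $\{e_i^\alpha\}$ of $\mathfrak p_i$ and $\{Z_\gamma\}$ of
$\mathfrak h$, let $B$ be the Killing form, and put
$$
[ijk]=\sum_{\alpha,\beta,\gamma}Q([e_i^\alpha,e_j^\beta],e_k^\gamma)^2,\qquad
K_i=-\sum_\alpha B(e_i^\alpha,e_i^\alpha),\qquad
\zeta_i=\sum_{\alpha,\gamma}\bigl\|[Z_\gamma,e_i^\alpha]\bigr\|^2 .
$$
The numbers $[ijk]$ are symmetric in their indices. The following formulas are due to Wang and
Ziller \cite{WZ} (irreducibility plays no role in them):
$$
S=\frac12\sum_i\frac{K_i}{x_i}-\frac14\sum_{i,j,k}[ijk]\frac{x_k}{x_ix_j},\qquad
K_i=2\zeta_i+\sum_{j,k}[ijk].
$$
Collecting equal monomials, we get
\begin{equation}\label{S}
S=\sum_i a_iu_i-\sum_l x_l\mu_l,\qquad
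\mu_l=\sum_{i\ne l}b_{il}u_i^2+\sum_{i<j,\ i,j\neq l}c_{ijl}u_iu_j ,
\end{equation}
where $b_{il}=\frac14[iil]$, $c_{ijl}=\frac12[ijl]$, and
$$
a_i=\zeta_i+\tfrac14[iii]+\sum_{j\ne i}[iij]+\sum_{j<k,\ j,k\ne i}[ijk].
$$
Hence the numbers $b_{ij}$ and $c_{ijk}$ are nonnegative, $c_{ijk}$ is symmetric, and
\begin{equation}\label{adm}
a_i\ \ge\ 4\sum_{j\neq i}b_{ij}+2\sum_{j<k,\ j,k\ne i}c_{ijk}.
\end{equation}
We call a system (\ref{system}) \emph{admissible} if all $d_i$ are positive and $S$ has the
form (\ref{S}) with real coefficients having these properties.

By the first variation of scalar curvature, $u_i\,\partial S/\partial u_i$ is the trace of the
Ricci operator over $\mathfrak p_i$. Thus every metric (\ref{metric}) with
$\operatorname{Ric}_{\mathbf g}=\mathbf g$ solves an admissible system. The converse holds when
the $\mathfrak p_i$ are irreducible and pairwise inequivalent.

We write $\partial_i=\partial/\partial u_i$ and $\rho_{jk}=x_ju_k+x_ku_j$. A \emph{term} of $S$
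is one of its monomials with nonzero coefficient. In a combination $\sum\omega_iE_i$ each term
gets multiplied by its \emph{weight}, that is, by its degree when $u_i$ is given the degree
$\omega_i$.

\section{Curves of solutions and their ends}\label{ends}

\emph{From here until Theorem~\ref{main} we assume that an admissible system with $\ell\le4$ has
infinitely many solutions in $(\mathbb C^*)^\ell$.} The solution set then contains an irreducible
algebraic curve. Let $\Gamma$ be its smooth projective model. The $x_i$ are meromorphic functions
on $\Gamma$, not all constant, and they separate the points of $\Gamma$ outside a finite set.
An \emph{end} is a point $p\in\Gamma$ where some $x_i$ has a zero or a pole. There is at least
one end.

At a fixed end $p$ we call $|f|=\exp(-\ord_pf)$ the \emph{size} of $f$. We write $f=O(g)$,
$f=o(g)$, $f\sim g$ if $f/g$ is respectively finite, zero, or equal to $1$ at $p$.

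Since $S$ is homogeneous of degree $1$ in $u$, the sum of the equations gives $S=\sum d_i$ on
$\Gamma$. So $0=dS=\sum d_i\,du_i/u_i$, and taking residues we get $\sum d_i\ord_px_i=0$.
Therefore at any end we can number the variables so that
\begin{equation}\label{order}
|x_1|\le\dots\le|x_\ell|,\qquad |x_1|<1<|x_\ell| .
\end{equation}

Suppose that $a_1>0$. Let $w\ge|u_1|>1$ be the largest size of a term of $S$, and call the terms
of size $w$ \emph{dominant}. We shall use three simple facts.

\begin{itemize}
\item[(F1)] No variable occurs in exactly one dominant term. Indeed, such a term could not be
cancelled in the equation of that variable.
\item[(F2)] If $w>|u_1|$, then every dominant term has the form $x_ku_iu_j$ with
$|x_k|>|x_i|$ and $|x_k|>|x_j|$. If $w=|u_1|$ and $|x_1|<|x_2|$, then all $b_{1j}$ vanish,
and $c_{1jk}=0$ unless $|x_j|=|x_k|$.
\item[(F3)] If all partial derivatives of a quadratic form $\mu$ are $O(f)$, then $\mu=O(f^2)$.
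To see this, diagonalize $\mu$.
\end{itemize}

The next lemma allows errors in the equations. They do not affect (F1).

\begin{lem}\label{three}
Consider an admissible system in $\ell\le4$ variables with $a_1>0$. Let meromorphic germs $x_i$
satisfy (\ref{order}) and $u_i\partial_iS=d_i+o(u_i)$ for all $i$. Then $\ell=4$ and $|x_1|<|x_3|$.
\end{lem}

\begin{proof}
Suppose that $|x_1|=|x_{\ell-1}|$. Then $E_\ell$ gives $x_\ell\mu_\ell=d_\ell+O(u_\ell)$.
For $i<\ell$ the equation $E_i$ gives $x_\ell u_i\partial_i\mu_\ell=O(u_i)$.
By (F3) we get $\mu_\ell=O(u_\ell^2)$, a contradiction.

It remains to exclude the case $\ell=3$, $|x_1|<|x_2|$. Let $w>|u_1|$. The monomials
$x_3u_1^2$, $x_3u_1u_2$, $x_3u_2^2$ have different sizes, so by (F1) and (F2) none of them is
dominant. Then $x_2u_1^2$ is the only dominant term, contrary to (F1).
Let $w=|u_1|$. Then $E_1$ gives $a_1-c_{123}\rho_{23}=o(1)$, so $c_{123}\neq0$ and
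$|x_2|=|x_3|$. Now $E_2+E_3$ gives $d_2+d_3=O(u_3)$, which is false.
\end{proof}

\begin{lem}\label{reduce}
We have $\ell=4$, and at every end the numbering (\ref{order}) can be chosen so that $a_1>0$ and
$|x_1|<|x_3|$.
\end{lem}

\begin{proof}
If $a_i=0$, then by (\ref{adm}) the variable $x_i$ occurs only in terms $b_{ji}x_iu_j^2$ with
$a_j>0$. Let $J$ be the set of those $i$ for which $a_i=0$ and $|x_i|<|x_j|$ whenever $a_j>0$.
If $J$ is empty, apply Lemma~\ref{three}.

Otherwise a smallest variable $x_i$ has $i\in J$. Its equation
$x_i\sum_jb_{ji}u_j^2=d_i$ yields an index $j$ with $a_j>0$ and $|x_j|^2\le|x_i|<1$.
Delete the variables with indices in $J$ and the terms containing them. This changes each
remaining equation $E_k$ by $o(u_k)$. At most three variables remain, and they satisfy the
hypotheses of Lemma~\ref{three}. This is impossible.
\end{proof}

In the next two sections we use this numbering and describe the ends at which the function
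$$
\Pi=x_1x_2x_3x_4
$$
does not vanish.

\section{Ends with one smallest coordinate}\label{one}

\begin{lem}\label{typeI}
Let $p$ be an end with $|x_1|<|x_2|$ and $|\Pi|\ge1$. Put
$$
m=c_{124}u_2+c_{134}u_3,\qquad q=b_{24}u_2^2+c_{234}u_2u_3+b_{34}u_3^2 .
$$
Then the following statements hold.
\begin{itemize}
\item[(i)] $b_{14}=0$, while $b_{12}$, $b_{13}$, $c_{124}$, $c_{134}$ are positive.
\item[(ii)] At $p$, the function $x_1$ has a simple zero, $x_4$ has a simple pole, and $x_2,x_3$
take nonzero real values. Moreover $(x_1x_4)(p)>0$ and $\Pi(p)<0$.
\item[(iii)] $(u_1m)(p)=-q(p)<0$. In particular, $m(p)=0$ and $m\not\equiv0$.
\item[(iv)] No other end has these properties with the same vanishing variable.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Step 1: $w>|u_1|$.} Suppose that $w=|u_1|$. By (F2) and $E_1$,
\begin{equation}\label{nu}
a_1-\sum_{j<k}c_{1jk}\rho_{jk}=o(1).
\end{equation}
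If $|x_2|=|x_4|$, then $E_2+E_3+E_4$ gives $d_2+d_3+d_4=O(u_4)$, which is false.
So exactly one $c_{1jk}$ is nonzero, and $\{j,k\}$ is $\{2,3\}$ or $\{3,4\}$.
By (\ref{adm}) and (\ref{nu}) we have $\rho_{jk}(p)\ge2$, so $(x_j/x_k)(p)$ is a positive real
number. Hence no cancellation occurs in a form in $x_j,x_k$, or in $u_j,u_k$, with nonnegative
coefficients.

If $\{j,k\}=\{2,3\}$, then $E_4$ reads $x_4q=d_4+O(u_4)$. Thus $|x_2|^2=|x_4|>1$, and
$E_2+E_3+2E_4$ gives $d_2+d_3+2d_4=O(u_2)=o(1)$.
If $\{j,k\}=\{3,4\}$, then $E_3+E_4$ reads
$$
u_2^2(b_{23}x_3+b_{24}x_4)=d_3+d_4+O(u_4).
$$
Again $|x_2|^2=|x_4|>1$, and $E_2+2E_3+2E_4$ gives $d_2+2d_3+2d_4=O(u_2)=o(1)$.
Both cases are contradictory.

\smallskip
\emph{Step 2: the dominant terms.} Put $t_i=w|x_i|>1$. Every term $x_ku_iu_j$ satisfies
$t_k\le t_it_j$, with equality exactly for the dominant ones. If $t_3=t_4$, or if $x_4$ occurs in
no dominant term, then as in Lemma~\ref{three} only $x_2u_1^2$ can be dominant. This contradicts
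(F1). So $t_3<t_4$, and $x_4$ occurs in at least two dominant terms.

Suppose that $t_2<t_3$. The only possible equality among the products $t_it_j$, $i\le j\le3$, is
$t_1t_3=t_2^2$. So the dominant terms with $x_4$ are $T_3=c_{134}x_4u_1u_3$ and
$T_4=b_{24}x_4u_2^2$. By (F1), either $x_3u_1^2$ or $T_2=c_{123}x_3u_1u_2$ is dominant.
The first option would leave $x_2$ in a single dominant term, so $T_2$ is dominant.
With $T_1=b_{12}x_2u_1^2$, the equations $E_4$, $E_3$, $E_1$ give
$$
-T_1\sim T_2\sim T_3\sim-T_4 .
$$
It follows that $t_i=t_1^{\,i}$. Give $u_i$ the weight $i$. A term of weight $k$ has size
$w/t_1^k$, so $\sum iE_i$ gives
$$
a_1-b_{23}\frac{x_1x_3}{x_2^2}-c_{234}\frac{x_1x_4}{x_2x_3}=o(1).
$$
The two fractions are positive multiples of $T_2/T_1$ and $T_4/T_2$, so they are negative at $p$.
This contradicts $a_1>0$.

Thus $t_2=t_3$, and $t_4$ equals $t_2^2$ or $t_1t_2$. In both cases $b_{14}=0$.
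If $t_4=t_2^2$, then $c_{124}=c_{134}=0$, and $E_1+2E_2+2E_3+4E_4$ gives
$a_1-c_{123}\rho_{23}=o(1)$. As in Step 1, $(x_2/x_3)(p)>0$. But then the dominant terms of
$x_4q$ cannot cancel in $E_4$.

Therefore $t_4=t_1t_2$. By (F1) the dominant terms are $x_4u_1u_2$, $x_4u_1u_3$, $x_2u_1^2$ and
$x_3u_1^2$, which proves (i). The equations $E_4$, $E_2$, $E_3$ give
\begin{equation}\label{lead}
c_{124}u_2\sim-c_{134}u_3,\qquad c_{124}x_1x_4\sim b_{12}x_2^2,\qquad c_{134}x_1x_4\sim b_{13}x_3^2 .
\end{equation}
Consequently $b_{12}x_2\sim-b_{13}x_3$, and $\gamma:=c_{124}/b_{13}=c_{134}/b_{12}$.
Since $|\Pi|=|x_2|^4$, our assumption means that $|u_2|\le1$.

\smallskip
\emph{Step 3: the branch at $p$.} Use the coordinates $x_1$, $x_2$ and
$$
\xi=b_{12}+b_{13}x_3u_2,\qquad \eta=1+\gamma x_1x_4u_2u_3 .
$$
Both $\xi$ and $\eta$ vanish at $p$. Sorting the terms by the weights $(1,2,2,3)$, we get
$$
S=-x_2u_1^2\xi\eta+u_1f_1+u_2f_2+u_2\sum_{k\ge3}(x_1u_2)^{k-2}f_k ,
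$$
where the $f_k(\xi,\eta)$ are real rational functions regular at the origin.
The system (\ref{system}) describes the critical points of $S+\sum d_i\log x_i$, and
$$
\sum d_i\log x_i=(d_1-d_4)\log x_1+D\log x_2+f_0(\xi,\eta),\qquad D=d_2+d_3+2d_4,
$$
with $f_0$ holomorphic near the origin. Let $A_1,A_2$ be the partial derivatives of $f_1$ at the
origin, and let $A_3=f_2(0,0)$. Put $\tilde\xi=u_1\xi$ and $\tilde\eta=u_1\eta$.
Differentiation in $\xi$, $\eta$, $x_2$ gives
\begin{equation}\label{ift}
x_2\tilde\eta=A_1+o(1),\qquad x_2\tilde\xi=A_2+o(1),\qquad x_2\tilde\xi\tilde\eta+A_3u_2=D+o(1).
\end{equation}
Hence $(A_1A_2+A_3)u_2(p)=D$, so $x_2(p)$ is finite, nonzero and real.
The signs in (ii) now follow from (\ref{lead}).

Near $p$, the errors in (\ref{ift}) are holomorphic functions of $(x_1,x_2,\tilde\xi,\tilde\eta)$
divisible by $x_1$. For $x_1=0$ the system (\ref{ift}) has exactly one solution with $x_2\neq0$,
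and this solution is nondegenerate. By the implicit function theorem, $x_2,\tilde\xi,\tilde\eta$
are holomorphic functions of $x_1$ that depend only on the coefficients of the system.
The $x_i$ separate almost all points of $\Gamma$. So $x_1$ has a simple zero at $p$, and there is
no second such end with the zero $x_1$ and the pole $x_4$. By (i), the vanishing variable
determines the variable with a pole. This proves (ii) and (iv).

Finally, $E_4$ gives $x_4\mu_4=O(1)$, so $\mu_4=u_1m+q$ vanishes at $p$.
The combination $E_1+2E_2+2E_3+3E_4$ gives $(x_1x_4q)(p)=a_1-c_{123}\rho_{23}(p)$.
This number is positive because $\rho_{23}(p)<0$, and (iii) follows.
\end{proof}

\section{Ends with two smallest coordinates}\label{two}

In this section we put
\begin{gather*}
P=a_1u_1+a_2u_2-b_{12}x_2u_1^2-b_{21}x_1u_2^2,\qquad m=c_{134}u_1+c_{234}u_2,\\
q_k=b_{1k}u_1^2+c_{12k}u_1u_2+b_{2k}u_2^2\quad(k=3,4).
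\end{gather*}

\begin{lem}\label{P}
If $a_1>0$, then $P$ has no critical point in $(\mathbb C^*)^2$.
\end{lem}

\begin{proof}
At a critical point, $t=u_2/u_1$ is a multiple root of the nonzero real polynomial
$-b_{21}t^3+a_2t^2+a_1t-b_{12}$, so $t$ is real. We have
$$
\partial_1P=a_1-2b_{12}/t+b_{21}t^2,\qquad \partial_2P=a_2+b_{12}/t^2-2b_{21}t .
$$
By (\ref{adm}), $\partial_1P=0$ forces $b_{12}>0$ and $0<t\le1/2$.
Then $\partial_2P>a_2-b_{21}\ge0$.
\end{proof}

\begin{lem}\label{typeII}
Let $p$ be an end with $|x_1|=|x_2|$ and $|\Pi|\ge1$. Put $n=\ord_px_1$, $r=-(u_2/u_1)(p)$ and
$\sigma=u_2+ru_1$. Then $r$, $c_{123}$, $c_{124}$ are positive, and one of the following holds.
\begin{itemize}
\item[(II)] The functions $x_3,x_4$ have poles of order $n$. The forms $q_3,q_4$ are positive
multiples of $\sigma^2$, and $m$ is not a multiple of $\sigma$. The functions $\sigma$ and
$c_{123}x_3+c_{124}x_4$ take nonzero real values at $p$, and $\Pi(p)>0$.
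\item[(III)] The function $x_4$ has a pole of order $2n$, and $x_3(p)$ is nonzero and real.
The form $\mu_4$ is a positive multiple of the square of a real linear form $L=\sigma+\theta u_3$,
and $L(p)=0$. The form $q_3$ is divisible by $\sigma$ but not by $\sigma^2$.
Moreover $\Pi(p)x_3(p)<0$.
\end{itemize}
\end{lem}

\begin{proof}
We have $\sigma=o(u_1)$, $u_3=o(u_1)$ and $|x_3x_4|\ge|u_1|^2$. Write
\begin{gather*}
S=P-x_3q_3-x_4\mu_4-mx_3u_4+R,\qquad \mu_4=q_4+mu_3+b_{34}u_3^2,\\
\begin{aligned}
R={}&a_3u_3+a_4u_4-b_{43}x_3u_4^2-(c_{123}u_3+c_{124}u_4)\rho_{12}\\
&-\sum_{i=1,2}x_i\bigl(b_{3i}u_3^2+c_{i34}u_3u_4+b_{4i}u_4^2\bigr).
\end{aligned}
\end{gather*}
Every term of $R$ is $O(u_3)$, and those containing $u_4$ are $O(u_4)$. The equations give
\begin{align}
x_4\mu_4-mx_3u_4&=d_4+o(1),\label{A}\\
x_3q_3+mx_3u_4-x_4u_3\partial_3\mu_4&=d_3+O(u_3),\label{B}\\
x_3\partial_jq_3+x_4\partial_j\mu_4+x_3u_4\partial_jm&=\partial_jP+o(1),\qquad j=1,2.\label{C}
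\end{align}
Since $S$ is constant, (\ref{A}) implies
\begin{equation}\label{q3}
x_3q_3=O(u_1).
\end{equation}
Expand $P=P_0u_1+P_1\sigma+O(\sigma^2x_1)$. By Lemma~\ref{P}, $(P_0,P_1)\ne(0,0)$.

\smallskip
\emph{The case $|x_3|=|x_4|$.} Here $|x_3|\ge|u_1|>1$. By (\ref{A}) and (\ref{q3}), both $q_3$ and
$q_4$ are $O(u_1u_3)$, hence $O(1)$. So $q_k=\sigma(\alpha_k\sigma+\beta_ku_1)$ with constants
$\alpha_k,\beta_k$. Put $\alpha=\alpha_3x_3+\alpha_4x_4$ and $\beta=\beta_3x_3+\beta_4x_4$.
The sum of (\ref{A}) and (\ref{B}), and (\ref{C}) for $j=2$, read
\begin{equation}\label{AB}
\alpha\sigma^2+\beta\sigma u_1=d_3+d_4+o(1),\qquad
2\alpha\sigma+\beta u_1=P_1-c_{234}\rho_{34}+o(1).
\end{equation}
If some $\beta_k\ne0$, then $\sigma=O(u_3)$, and
$$
\alpha\sigma^2+\beta\sigma u_1=\sigma(2\alpha\sigma+\beta u_1)-\alpha\sigma^2=O(u_3).
$$
This contradicts (\ref{AB}), so $\beta_3=\beta_4=0$. Now (\ref{AB}) gives $|\sigma|\ge1$, whereas
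$|\sigma|^2\le|u_1u_3|\le1$. Thus $|\sigma|=|\alpha|=1$ and $|x_3|=|u_1|$.

Since $\alpha$ is finite and nonzero, both $\alpha_k=b_{2k}$ are positive, and
$c_{12k}=2r\alpha_k$ shows that $r>0$. The ratio $(x_3/x_4)(p)=-\alpha_4/\alpha_3$ is real, so
$\sigma(p)$ and $\alpha(p)$ are real by (\ref{AB}). Equation (\ref{A}) becomes
$$
\alpha_4x_4\sigma^2+m(x_4u_3-x_3u_4)=O(1).
$$
It shows that $|m|=|u_1|$ and that $(x_1x_4)(p)$ is real. Finally
$\Pi\sim\alpha_4(x_1x_4)^2/(r\alpha_3)$ is positive at $p$. This proves (II).

\smallskip
\emph{The case $|x_3|<|x_4|$.} By (\ref{B}), (\ref{C}) and (\ref{q3}),
\begin{equation}\label{grad}
\partial_j\mu_4=O(u_1x_3u_4)=o(u_1),\qquad j=1,2,3.
\end{equation}
So $m$ and the partial derivatives of $q_4$ are $o(u_1)$, and $q_3=o(u_1^2)$ by (\ref{q3}).
This means that
$$
m=\gamma\sigma,\qquad \mu_4=\alpha_4\sigma^2+\gamma\sigma u_3+b_{34}u_3^2,\qquad
q_3=\sigma(\alpha_3\sigma+\beta_3u_1)
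$$
with constant coefficients. Equation (\ref{C}) for $j=2$ becomes
\begin{equation}\label{sig}
x_4(2\alpha_4\sigma+\gamma u_3)+x_3(2\alpha_3\sigma+\beta_3u_1)=P_1+o(1).
\end{equation}

We claim that $\beta_3\ne0$. Suppose that $\beta_3=0$, and let $N$ be the larger of $\sigma$ and
$u_3$. The derivation $u_1(\partial_1-r\partial_2)$ annihilates $\sigma$, hence also $q_3$, $m$ and
$\mu_4$. Applying it to $S$, we get
$$
P_0u_1+O(N^2x_1)=d_1+d_2+o(1).
$$
Since $N^2x_1=o(u_1)$, it follows that $P_0=0$ and $|N|^2\ge|u_1|>1$. In particular $P_1\ne0$.

If $|\sigma|\le|u_3|$, then (\ref{B}) and (\ref{sig}) show that both partial derivatives of the
binary form $\mu_4$ are $O(u_4)$. So $\mu_4=O(u_4^2)$, contrary to (\ref{A}).
If $|\sigma|>|u_3|$, then (\ref{sig}) forces $\alpha_4=0$, and after that (\ref{A}) forces
$\gamma=0$. We are left with $2\alpha_3x_3\sigma=P_1+o(1)$. This is impossible, since
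$|x_3\sigma|>1$ and $P_1\neq0$. The claim is proved.

Now (\ref{q3}) gives $\sigma=O(u_3)$. The derivation
$\sigma\partial_2+u_3\partial_3+2u_4\partial_4$ annihilates $x_4\mu_4$ and $x_3\sigma u_1$.
Applying it to $S$, we get
\begin{equation}\label{Y}
P_1\sigma-\alpha_3x_3\sigma^2+\bigl(a_3+c_{123}(r+1/r)\bigr)u_3=d_3+2d_4+o(1)+o(u_3).
\end{equation}
The left side is $O(u_3)$, so $|x_3|\le1$. By (\ref{A}) we have $x_4\mu_4\sim d_4$.
Together with (\ref{grad}) and (F3), this gives $|x_4|\le|u_1x_3|^2$. Therefore
$$
|u_1|^2\le|x_3x_4|\le|u_1|^2|x_3|^3 ,
$$
and so $|x_3|=1$ and $|x_4|=|u_1|^2$.

By (\ref{grad}), the gradient of the nonzero binary form $\mu_4$ vanishes at the point
$(\sigma(p),u_3(p))$, and $u_3(p)\ne0$. Hence $\mu_4=\alpha_4L^2$ with $L=\sigma+\theta u_3$ and
$L(p)=0$. Comparing coefficients, we see that $\alpha_4$, $r$, $c_{124}$ are positive and that
$\theta$, $P_1$, $\beta_3$ are real. The nonzero form $q_3$ has nonnegative coefficients and
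vanishes for $u_2=-ru_1$, so $c_{123}>0$. Substituting $\sigma(p)=-\theta u_3(p)$ in (\ref{Y}),
we find that $u_3(p)$ is real. Lastly, $2\alpha_4x_4L\sim-\beta_3x_3u_1$ by (\ref{sig}), and
$\alpha_4x_4L^2\sim d_4$. It follows that
$$
\Pi(p)=-\frac{\beta_3^2\,x_3(p)^3}{4r\alpha_4d_4},
$$
which completes the proof of (III).
\end{proof}

\section{Relations between the coefficients}\label{rel}

By Lemmas~\ref{typeI} and~\ref{typeII}, the function $\Pi$ has no poles on $\Gamma$.
\emph{Hence $\Pi$ is a nonzero constant, and these two lemmas describe all the ends.}

We now fix the numbering of the variables once for the whole curve. The letters $i,j,k,l$ always
form a permutation of $1,2,3,4$. We denote the three types of ends as follows:
$$
\begin{array}{l|c|c|c}
\text{type}&\text{orders of }(x_i,x_j,x_k,x_l)&\text{marked pair}&\text{sign of }\Pi\\ \hline
\I(i,l)&(1,0,0,-1)&\{i,l\}&\Pi<0\\
\II(ij)&(n,n,-n,-n)&\{i,j\}&\Pi>0\\
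\III(ij|k|l)&(n,n,0,-2n)&\{i,j\}&\Pi\,x_k(p)<0
\end{array}
$$
We call $n$ the \emph{order} of the end. In type III we call $k$ the \emph{middle} index and $l$
the \emph{top} index. Types I and II cannot both occur. At every end, the two coefficients $c$
whose indices contain the marked pair are positive. We shall often use that each $x_i$ has as
many zeros as poles on $\Gamma$.

Note that
\begin{equation}\label{twocycle}
\text{the set of all ends cannot be }\{\I(i,l),\ \I(l,i)\}.
\end{equation}
Otherwise $x_j$ and $x_k$ would be constant, contrary to Lemma~\ref{typeI}(iii).

\begin{lem}\label{triples}
All four coefficients $c_{ijk}$ are positive.
\end{lem}

\begin{proof}
Suppose that $c_{234}=0$. Then every marked pair contains $1$. So $x_1$ is not constant, and it can
have a pole only at an end of type I. Hence there are no ends of type II.

At an end $\III(1j|k|l)$ the form $\mu_l$ is a square and $c_{1jl}>0$. So $c_{jkl}=0$ implies
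$c_{1kl}=0$. Then every marked pair equals $\{1,j\}$, and $x_l$ has a pole but no zero.
Hence there are no ends of type III either.

Thus there is one end $\I(1,l)$, and every other end has the form $\I(i,1)$.
Since $x_i$ must have a pole, $i=l$. This contradicts (\ref{twocycle}).
\end{proof}

By Lemma~\ref{triples} there are positive numbers $\kappa_i$ with
$c_{ijk}=2\kappa_i\kappa_j\kappa_k$. Define $U_i$, $\Lambda$ and $\eps_{il}$ by
$$
U_i=\kappa_iu_i,\qquad \Lambda=U_1+U_2+U_3+U_4,\qquad b_{il}=\kappa_i^2\kappa_l(1+\eps_{il}).
$$
Then
\begin{equation}\label{mu}
\mu_l=\kappa_l\Bigl((\Lambda-U_l)^2+\sum_{i\ne l}\eps_{il}U_i^2\Bigr).
\end{equation}
Let $\Sigma$ be the set of indices $l$ such that $\eps_{il}=0$ for all $i\ne l$.
By (\ref{mu}), $\mu_l$ is the square of a linear form exactly when $l\in\Sigma$.
In this notation Lemmas~\ref{typeI} and~\ref{typeII} give the following information.

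\begin{itemize}
\item[$\I(i,l)$:] We have $\eps_{il}=-1$ and $\eps_{jl}+\eps_{kl}>0$. At the end, $U_j=-U_k$ is real,
$U_iU_l>0$, and $U_i(U_j+U_k)<0$.
\item[$\II(ij)$:] There is $\tau>0$, $\tau\neq1$, with $\eps_{ik}=\eps_{il}=\tau-1$ and
$\eps_{jk}=\eps_{jl}=\tau^{-1}-1$. The functions $\tau U_i+U_j$ and $\kappa_kx_k+\kappa_lx_l$ take
nonzero real values at the end.
\item[$\III(ij|k|l)$:] We have $l\in\Sigma$ and $\eps_{ik}=-\eps_{jk}\ne0$. At the end,
$U_i+U_j+U_k=U_l=0$, and $U_k$ is real with the sign opposite to that of $\Pi$.
\end{itemize}

For type II, the form $m$ of Section~\ref{two} is a multiple of $U_i+U_j$, which is why $\tau\ne1$.
For type III, the form $\sigma$ is a multiple of $U_i+U_j$.

\section{The finiteness theorem}\label{fin}

\begin{lem}\label{noII}
There are no ends of type II.
\end{lem}

\begin{proof}
Suppose that there is one. Then $\Pi>0$, there are no ends of type I, and $\Sigma$ is contained in
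the marked pair of each end of type II.

\smallskip
\emph{The case when type III occurs and $\Sigma=\{4\}$.} For $j\le3$, let $h_j$ be the total order of
the ends $\II(j4)$, and let $z_j$ be the total order of the ends of type III with middle index $j$.
Put $h=\sum h_j$ and $z=\sum z_j>0$. Counting zeros and poles of $x_4$ and $x_j$, we get
$$
h=2z,\qquad h_j+z-z_j=h-h_j .
$$
So $2h_j=z+z_j>0$, and all three types $\II(j4)$ occur. It follows that all $\eps_{4j}$ are equal,
and then that all $\eps_{ik}$ with $i,k\le3$ are equal. This contradicts
$\eps_{ik}=-\eps_{jk}\ne0$.

\smallskip
\emph{The case when type III occurs and $\Sigma=\{3,4\}$.} All ends of type II are $\II(34)$.
Let $\tau=1+\eps_{31}$. An end of type III has middle index $1$ or $2$.
Since $\eps_{3k}\ne\eps_{4k}$ for $k=1,2$, the middle index determines the marked pair.
The functions $x_1,x_2$ must have zeros, and $x_3,x_4$ must have poles. So both middle indices and
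both top indices occur. Up to exchanging $1$ and $2$, the types present are $\II(34)$,
$\III(23|1|4)$ and $\III(14|2|3)$.

The function $\tau(U_2+U_3)+U_1+U_4$ has no poles, so it is constant. At ends $p$, $p'$ of the last
two types its values are $(1-\tau)U_1(p)$ and $(\tau-1)U_2(p')$. Since $U_1(p)$ and $U_2(p')$ are
both negative, these values have opposite signs, a contradiction.

\smallskip
\emph{The case when only type II occurs.} Counting zeros and poles shows that $\II(ij)$ and
$\II(kl)$ have the same total order. If only $\II(12)$ and $\II(34)$ occur, then $U_1/U_2$ is
constant. So $\tau U_1+U_2\equiv0$, which is false.

We may therefore assume that $\II(12)$, $\II(34)$, $\II(13)$, $\II(24)$ all occur.
Then $\eps_{ij}=\eps_i$ depends only on $i$, and
$$
\eps_1=\eps_4=\tau-1,\qquad \eps_2=\eps_3=\tau^{-1}-1,\qquad \tau\ne1 .
$$
This excludes $\II(14)$ and $\II(23)$. The following functions have no poles and hence are constant:
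$$
\pi_1=U_1U_4,\qquad \pi_2=U_2U_3,\qquad X=\sum\kappa_ix_i,\qquad \Lambda'=\Lambda+\eps_1(U_1+U_4).
$$
Here $X$ is real, and $\pi_1\pi_2>0$ because $\Pi>0$.

Put $W=\Lambda^2+\sum\eps_iU_i^2$. By (\ref{mu}), as Laurent polynomials, $S=\sum B_iU_i-XW$ with
constant coefficients $B_i$. The equation $E_i$ becomes
$$
B_iU_i+\kappa_i^2W/U_i-2XU_i(\Lambda+\eps_iU_i)=d_i .
$$
For $i=1,4$ we have $U_i(\Lambda+\eps_iU_i)=\Lambda'U_i-\eps_1\pi_1$. Therefore
$$
\kappa_i^2W=(d_i-2\eps_1X\pi_1)U_i-(B_i-2X\Lambda')U_i^2,\qquad i=1,4 .
$$
Thus $W$ is a polynomial without constant term both in $U_1$ and in $U_4=\pi_1/U_1$.
Since $U_1$ is not constant, both polynomials are zero, and $d_1=2\eps_1X\pi_1$.
The function $\Lambda+\eps_2(U_2+U_3)=\Lambda'/\tau$ is also constant, so in the same way
$d_2=2\eps_2X\pi_2$. Then
$$
d_1d_2=4\eps_1\eps_2X^2\pi_1\pi_2\le0,
$$
because $\eps_1\eps_2<0$. This is a contradiction.
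\end{proof}

\begin{lem}\label{noIII}
There are no ends of type III.
\end{lem}

\begin{proof}
Suppose that there is one. Its top index lies in $\Sigma$ and its middle index does not.
For $s\in\Sigma$, the function $x_s$ can have poles only at ends of type III with top index $s$,
and these poles have even order. It has at most one zero at an end of type I, and that zero is simple.

If $\Sigma=\{s\}$, then $x_s$ has more poles than zeros. If $\Sigma=\{1,2,4\}$, then every end of
type III has middle index $3$. The two variables that vanish there must have poles, so all three
top indices occur. Then the nonzero numbers $\eps_{13},\eps_{23},\eps_{43}$ are pairwise opposite,
which is impossible.

So we may assume that $\Sigma=\{3,4\}$. For $s=3,4$, let $n_s$ be the total order of the ends of
type III with top index $s$. Let $\varphi_s\in\{0,1\}$ be the number of ends of type I at which
$x_s$ vanishes. Then
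$$
2n_3=n_4+\varphi_3,\qquad 2n_4=n_3+\varphi_4,\qquad n_3+n_4>0,
$$
so all four numbers equal $1$. In particular $\Pi<0$.

The two ends of type I just found are $\I(3,s)$ and $\I(4,s')$ with $s,s'\in\{1,2\}$.
Write $\bar s=3-s$ and $\bar s'=3-s'$. The end $\I(3,s)$ gives $\eps_{\bar ss}+\eps_{4s}>0$, which
excludes $\III(\bar s4|s|3)$. Arguing similarly for $s'$, we see that the ends of type III are
$$
\III(s4|\bar s|3)\qquad\text{and}\qquad\III(s'3|\bar s'|4).
$$
The only other possible ends are $\I(1,2)$ and $\I(2,1)$. By counting zeros and poles of $x_1$, they
occur together or not at all. If they occur, then $\eps_{4\bar s}=-\eps_{s\bar s}=1$, so $s'=s$.
Then $\eps_{3s}=\eps_{4s}=-1$, which excludes $\I(\bar s,s)$. Hence there are exactly four ends.
Up to exchanging $1$ and $2$, two possibilities remain.

\smallskip
\emph{The ends are $\I(3,2)$, $\I(4,2)$, $\III(24|1|3)$, $\III(23|1|4)$.} Here $U_1$ is constant.
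Consider the function
$$
U_3U_4+U_1\Lambda=(U_1+U_3)(U_1+U_4)+U_1U_2 .
$$
The left side vanishes at the two ends of type III. The right side is finite and negative at the two
ends of type I. So the function has no poles and is not constant, a contradiction.

\smallskip
\emph{The ends are $\I(3,1)$, $\I(4,2)$, $\III(14|2|3)$, $\III(23|1|4)$.} Let $\lambda>0$ be the
value of $U_1U_3$ at $\I(3,1)$, where $U_1$ has a simple zero. The function
$$
U_2+U_3-\lambda/U_1
$$
has no poles. At the third end its value is $U_2>0$. At the fourth end its value is
$-U_1-\lambda/U_1<0$. This is again a contradiction.
\end{proof}

\begin{theorem}\label{main}
Every admissible system (\ref{system}) with $\ell\le4$ has only finitely many solutions in
$(\mathbb C^*)^\ell$.
\end{theorem}

\begin{proof}
Suppose not, and take the curve $\Gamma$ of Section~\ref{ends}. By Lemmas~\ref{noII} and~\ref{noIII}
all its ends have type I. Draw an arrow $i\to l$ for each end $\I(i,l)$.
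By Lemma~\ref{typeI}(iv), at most one arrow leaves each index. Counting zeros and poles shows that
equally many arrows enter it. So the arrows form a nonempty union of disjoint cycles.
A single cycle of length two is excluded by (\ref{twocycle}).

\smallskip
\emph{Two cycles $1\leftrightarrow4$ and $2\leftrightarrow3$.} The function $U_1U_4$ is constant.
It is positive at $\I(1,4)$. At $\I(2,3)$ it is negative, since $U_1=-U_4$ is real there.

\smallskip
\emph{A cycle $1\to2\to3\to1$.} Here $U_4$ is constant, and $U_1(U_3+U_4)$ has no poles.
This function is negative at $\I(1,2)$ and positive at $\I(3,1)$.

\smallskip
\emph{A cycle $1\to2\to3\to4\to1$.} Each $U_i$ has degree one, so $t=U_1$ identifies $\Gamma$ with the
Riemann sphere. The ends $\I(1,2)$, $\I(2,3)$, $\I(3,4)$, $\I(4,1)$ lie at $t=\infty,\alpha,\beta,0$,
where $\alpha$ and $\beta$ are distinct, nonzero and real. The divisors of the $U_i$ and the
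conditions at $\I(1,2)$ give
$$
U_2=\frac{\lambda}{t-\alpha},\qquad U_3=C\,\frac{t-\alpha}{t-\beta},\qquad
U_4=-C\,\frac{t-\beta}{t},\qquad \lambda>0 .
$$
The conditions $U_j+U_k=0$ at the other three ends read
$$
\alpha^2=C(\alpha-\beta),\qquad \lambda=\beta(\alpha-\beta),\qquad \lambda\beta=C\alpha^2 .
$$
Multiplying the last one by $\alpha-\beta$, we get $\lambda^2=\alpha^4$. So $\lambda=\alpha^2$ and
$\alpha^2-\alpha\beta+\beta^2=0$, which is impossible for nonzero real numbers.

\smallskip
Every case leads to a contradiction, and the theorem is proved.
\end{proof}

We combine this with the bound of Bettiol and Friedman \cite[Theorem A]{BF}. It states that, for
arbitrary values of the parameters, the system (\ref{system}) has at most
$$
D_{\ell-1}=\sum_{k=0}^{\ell-1}2^k\binom{\ell-1}{k}^2
$$
isolated solutions in $(\mathbb C^*)^\ell$, counted with multiplicity. Note that $D_3=63$.

\begin{theorem}\label{geom}
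Let $G$ be a compact Lie group and $G/H$ a connected homogeneous space.

1) If the isotropy representation is a sum of $\ell\le4$ pairwise inequivalent irreducible modules,
then the Einstein equations (\ref{system}) have at most $D_{\ell-1}\le63$ complex solutions.
In particular, the finiteness conjecture holds for $G/H$. If moreover $\pi_1(G/H)$ is finite, then
$G/H$ has at most $63$ invariant Einstein metrics up to scaling.

2) For any $Q$-orthogonal $\Ad(H)$-invariant decomposition of $\mathfrak p$ into $\ell\le4$ summands,
at most $D_{\ell-1}$ metrics of the form (\ref{metric}) satisfy
$\operatorname{Ric}_{\mathbf g}=\mathbf g$.
\end{theorem}

\begin{proof}
By Section~\ref{eqs} the system is admissible in both cases. By Theorem~\ref{main} all its solutions
are isolated, so the bound applies to all of them. A compact homogeneous Einstein manifold has
nonnegative Einstein constant, and it is flat if the constant is zero \cite[7.56, 7.61]{Bes}.
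So if $\pi_1(G/H)$ is finite, every invariant Einstein metric can be rescaled to satisfy
$\operatorname{Ric}_{\mathbf g}=\mathbf g$.
\end{proof}

\begin{remark}
In part 2) the summands may be reducible or equivalent to each other. So it also covers diagonal
families with at most four parameters on compact Lie groups and Stiefel manifolds.
\end{remark}

\section*{Conclusion}

Theorem~\ref{geom} settles the finiteness conjecture, for real and even for complex solutions, for
all compact homogeneous spaces with at most four isotropy summands. The proof depends on the fact
that the product of the coordinates has no poles on a curve of solutions. We obtained this fact
from a list of cases, and we have no analogue of it for five summands. Two questions remain.

\begin{ques}
What is the smallest $\ell$ for which an admissible system can have infinitely many solutions in
$(\mathbb C^*)^\ell$? By Theorem~\ref{main} it is at least $5$.
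\end{ques}

\begin{ques}
What is the largest number of invariant Einstein metrics, up to scaling, on a compact simply
connected homogeneous space with four pairwise inequivalent isotropy summands?
\end{ques}

\end{document}
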